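\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\No}{N}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\vG}{\varGamma}
\newcommand{\vL}{\varLambda}
\newcommand{\vO}{\varOmega}
\newcommand{\vS}{\varSigma}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
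\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\exend}{\hfill$\Diamond$}

\begin{document}

\title[On $k$-free numbers in algebraic number fields]{On $k$-free
numbers in algebraic number fields:\\[2mm] ordered groups, orbit
equivalence and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-free integers of a number field $K$ generate a shift space whose
extended symmetries are composed of translations, units and field
automorphisms. This is due to Baake, Bustos and Nickel for cyclotomic
fields, and to Gundlach and Kl\"uners in general. Here, we show that the
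rigidity behind this result needs no equivariance. Every isomorphism
between the ordered groups of coinvariants of two such shifts is induced
by a unique field isomorphism and a unique unit. Consequently, $K$ and
$k$ are determined by the topological orbit equivalence class of the
shift, by the homeomorphism type of its suspension, and by the Morita
class of its crossed product $C^*$-algebra. We also describe the group
of orbit equivalences, with and without continuity of the cocycles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider the square-free integers as a subset of $\ZZ$, and take the
closure of all its translates in $\{0,1\}^{\ZZ}$. The resulting shift
space contains every subset of each of its elements, and thus has
positive entropy. Nevertheless, the translations are the only
homeomorphisms of it that commute with the shift \cite{Mentzen}; see
\cite{Keller} for another proof and \cite{DHK} for recent developments.

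The construction makes sense for any number field $K$, of degree $d$ and
with ring of integers $\cO_K$, and for any $k\geqslant 2$. Let $V_{K,k}$
be the set of elements of $\cO_K$ that do not lie in the $k$-th power of
any prime ideal. Its orbit closure $\XX_{K,k}$ carries an action of
$\cO_K\simeq\ZZ^d$. Only the additive group acts, and one would like to
know how much of the multiplication can be retrieved from the dynamics.

After work on quadratic fields \cite{BBHLN,BBNq}, Baake, Bustos and
Nickel proved for cyclotomic $K$ that the $\ZZ$-linear stabiliser of
$V_{K,k}$ is
\[
   \cE_K \, = \, \cO_K^{\times}\rtimes\Aut_{\QQ}(K),
\]
and that the normaliser of the shift action is $\cO_K\rtimes\cE_K$; see
\cite[Thms.~5.9 and 6.2]{BBN}. Gundlach and Kl\"uners \cite{GK} extended
both results to all number fields. They also showed that $\XX_{L,\ell}$
is conjugate to $\XX_{K,k}$, or a factor of it, only if $K\simeq L$ and
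$k=\ell$. Their framework of sieves has been developed further by
Ara\'ujo \cite{Ara}.

These dynamical results concern maps that intertwine the two actions, up
to an isomorphism of the acting groups. Such maps are given by local
rules. Our aim is to remove this hypothesis. A \emph{topological orbit
equivalence} is a homeomorphism that maps orbits onto orbits, with no
control over what it does inside an orbit. For minimal actions on the
Cantor set, this relation does not even retain the dimension $d$
\cite{GMPS}. In that setting, it is classified by an ordered group
$\cD(\XX)$ with a distinguished element \cite{GPS,GMPS}. This group
consists of the continuous integer-valued functions, as seen by the
invariant measures.

For the $k$-free shifts, the same group turns out to retain everything.
Our main result, Theorem~\ref{thm:main}, says that an order isomorphism
$\cD(\XX_{K,k})\to\cD(\XX_{L,\ell})$ can only exist for $k=\ell$, and is
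then induced by a unique map $z\mapsto\varepsilon\,\sigma(z)$ with a
field isomorphism $\sigma\colon K\to L$ and a unit
$\varepsilon\in\cO_L^{\times}$. In particular,
\[
   \Aut\bigl(\cD(\XX_{K,k}),\leqslant\bigr)\,\simeq\,
   \cO_K^{\times}\rtimes\Aut_{\QQ}(K).
\]
It follows that every orbit equivalence is such an arithmetic map,
composed with a homeomorphism that fixes all invariant measures
(Theorem~\ref{thm:homeo}). It also follows that the $C^*$-algebra
$C(\XX_{K,k})\rtimes\ZZ^d$ determines $K$ and $k$, even up to Morita
equivalence (Theorem~\ref{thm:class}). Number fields have been recovered
from other crossed products and groupoids \cite{BT,BL}, but the acting
group then contains $K^{\times}$. We are not aware of earlier results on
orbit equivalence for $k$-free shifts, even for $K=\QQ$.

The proof rests on an extremal property. The Mirsky measure has full
support, and it maximises the frequency of every finite cluster. In a
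hereditary shift, a local function can only be maximised by a measure of
full support if its sum along a finite configuration never decreases
when points are added. This allows us to read off from $\cD(\XX)$ which
finite clusters are contained in which, and these inclusions determine
the lattice.

\smallskip

Section~\ref{sec:prelim} fixes the setting and collects what is known.
In Section~\ref{sec:order}, we extract the inclusions between clusters
from the ordered group. A combinatorial intermezzo in
Section~\ref{sec:inter} recovers the lattice from them, which leads to
the main result in Section~\ref{sec:iso}. The consequences are drawn in
Section~\ref{sec:groups}, where we also show by an example that the
description of orbit equivalences cannot be sharpened in the obvious way.

\section{Preliminaries and known results}\label{sec:prelim}

Throughout, $K$ and $L$ are number fields and $k,\ell\geqslant 2$ are
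integers. Prime ideals are non-zero, $\No$ is the absolute norm, and
$M_{\varepsilon}$ is multiplication by $\varepsilon$. Recall that
infinitely many rational primes split completely in both $K$ and $L$, by
\cite[Cor.~VII.13.6]{Neu}.

Let $\vG\simeq\ZZ^d$ with $d\geqslant 1$. A \emph{subshift} over $\vG$
is a closed and translation invariant collection $\XX$ of subsets of
$\vG$, in the product topology of $\{0,1\}^{\vG}$. Its finite elements
form the set $\XX_{\fin}$. A set $x\subseteq\cO_K$ is \emph{admissible},
for the given $k$, if it misses a residue class modulo $\fp^k$ for every
prime ideal $\fp$. The following description is from
\cite[Prop.~5.2]{BBHLN}, with a detailed proof in \cite{GK}.

\begin{fact}\label{fact:adm}
The orbit closure\/ $\XX_{K,k}$ of\/ $V_{K,k}$ consists of all
admissible subsets of\/ $\cO_K$. \qed
\end{fact}

For comparison, we record the relevant parts of
\cite[Thms.~1.1, 1.3 and 1.4]{GK}. They will not be used in our proofs.

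\begin{fact}\label{fact:GK}
The\/ $\ZZ$-linear bijections of\/ $\cO_K$ that preserve\/ $V_{K,k}$
form the group\/ $\cE_K$. The normaliser of the translations in the
homeomorphism group of\/ $\XX_{K,k}$ is\/ $\cO_K\rtimes\cE_K$. The
systems\/ $\XX_{K,k}$ and\/ $\XX_{L,\ell}$ are topologically conjugate
if and only if\/ $K\simeq L$ and\/ $k=\ell$. \qed
\end{fact}

Let $\cM(\XX)$ be the cone of finite, positive, translation invariant
Borel measures on $\XX$, and write $\mu(f)$ for the integral of $f$. We
define
\[
   \cD(\XX)\, = \, C(\XX,\ZZ)\big/
   \{f : \mu(f)=0 \text{ for all } \mu\in\cM(\XX)\},
\]
and use the same symbol for a function and its class. This group is
ordered by declaring $f\geqslant 0$ when $\mu(f)\geqslant 0$ for all
$\mu\in\cM(\XX)$. An \emph{order isomorphism} is a group isomorphism
that maps one positive cone onto the other. We do not ask it to preserve
the constant function $1$.

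A positive homomorphism $\cD(\XX)\to\RR$ defines a non-negative,
invariant and finitely additive function on the clopen sets, which
extends to a measure. So, these homomorphisms are precisely the elements
of $\cM(\XX)$.

For finite $F\subset\vG$, let $e_F$ be the indicator function of
$\{x\in\XX: F\subseteq x\}$. Most of our arguments only need the
following properties of a subshift $\XX$.
\begin{itemize}\itemsep=2pt
\item[(S1)] $\XX$ is hereditary, so $y\subseteq x\in\XX$ implies
  $y\in\XX$.
\item[(S2)] One has $x+t\neq x$ for all $\varnothing\neq x\in\XX$ and
  $0\neq t\in\vG$.
\item[(S3)] There is an $N\in\NN$ such that $\{0,u,v,w\}\in\XX$ for all
  $u,v\in\vG$ and $w\in N\vG$.
\item[(S4)] There is a probability measure $\nu\in\cM(\XX)$ of full
  support such that $\mu(e_F)\leqslant\nu(e_F)\,\mu(1)$ for all
  $\mu\in\cM(\XX)$ and all finite $F$.
\end{itemize}
By (S3), all sets with at most three elements belong to $\XX$. By (S1),
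$\XX_{\fin}$ is dense in $\XX$.

\section{Mirsky measure and order structure}\label{sec:order}

We first check that the $k$-free shifts fit into this setting. The
measure $\nu$ is the Mirsky measure in its standard construction;
compare \cite{ADK}.

\begin{prop}\label{prop:S}
The subshift\/ $\XX_{K,k}$ satisfies\/ \textnormal{(S1)--(S4)}.
\end{prop}

\begin{proof}
Property (S1) is clear from Fact~\ref{fact:adm}. Given $t\neq0$, choose
a prime ideal $\fp$ with $t\notin\fp$ that lies over a completely split
prime $p$. Then, $t$ generates the group $\cO_K/\fp^k\simeq\ZZ/p^k\ZZ$.
A non-empty set with period $t$ thus meets every class modulo $\fp^k$,
which gives (S2). Next, we have $\No(\fp)^k\geqslant4$, with equality
only if $\No(\fp)=k=2$, in which case $4\in\fp^k$. So, (S3) holds with
$N=4$.

For $\omega$ in the compact group $\prod_{\fp}\cO_K/\fp^k$, set
\[
  V_{\omega}\,=\,\{z\in\cO_K : z\not\equiv\omega_{\fp}\bmod\fp^k
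  \text{ for all }\fp\}\,\in\,\XX_{K,k}.
\]
Let $\nu$ be the image of the normalised Haar measure under the Borel
map $\omega\mapsto V_{\omega}$. It is invariant, and
\begin{equation}\label{eq:mirsky}
  \nu(e_F)\,=\,\prod_{\fp}
  \Bigl(1-\frac{\card(F\bmod\fp^k)}{\No(\fp)^k}\Bigr).
\end{equation}
Let $F$ be finite and admissible, and let $E$ be finite and disjoint
from $F$. Pick distinct prime ideals $\fp_z$, for $z\in E$, such that
$z\notin F+\fp_z^k$. Consider those $\omega$ whose component at $\fp_z$
is $z$, for each $z\in E$, and whose other components avoid $F$. They
form a set of positive measure, because $\sum_{\fp}\No(\fp)^{-k}$
converges. The corresponding sets $V_{\omega}$ contain $F$ and miss $E$.
Hence, $\nu$ has full support.

Finally, let $S$ be a finite set of prime ideals, and $R$ a set of
representatives modulo $\prod_{\fp\in S}\fp^k$. Any $x\in\XX_{K,k}$ is
contained in some $V_{\omega}$, and $F+t\subseteq x$ then forces $t$ to
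avoid the classes $\omega_{\fp}-F$ modulo $\fp^k$. By the Chinese
remainder theorem (CRT), the average of $e_{F+t}(x)$ over $t\in R$ is at
most the partial product of \eqref{eq:mirsky} over $S$. Integrating
against $\mu$ and letting $S$ grow proves (S4).
\end{proof}

For the rest of this section, $\XX$ and $\YY$ are subshifts that satisfy
(S1)--(S4). A \emph{shape} is a translation class of non-empty finite
elements of $\XX$, and will be denoted by any representative. The shapes
form a partially ordered set $\vS(\XX)$, where $G\preceq F$ means that
$F$ contains a translate of $G$. For $F\in\XX_{\fin}$ and a locally
constant function $f\colon\XX\to\RR$ with $f(\varnothing)=0$, we set
\[
   \lambda_F(f)\,=\,\sum_{t\in\vG}f(F+t),
\]
where only finitely many terms are non-zero. In particular,
$\lambda_{\varnothing}=0$. For $G\neq\varnothing$, the number
$\lambda_F(e_G)$ counts the translates of $G$ in $F$. Heredity allows us
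to detect these sums with invariant measures.

\begin{lemma}\label{lem:surgery}
Let\/ $f$ be as above, let\/ $G\subseteq F\in\XX_{\fin}$ with\/
$F\neq\varnothing$, and let\/ $\mu\in\cM(\XX)$ have full support. Then,
there are a number\/ $c>0$ and measures\/ $\mu',\mu''\in\cM(\XX)$, of
the same total mass as\/ $\mu$, such that
\[
  \mu'(f)\,=\,c\,\lambda_F(f)\quad\text{and}\quad
  \mu''(f)\,=\,\mu(f)+c\,\bigl(\lambda_G(f)-\lambda_F(f)\bigr).
\]
\end{lemma}

\begin{proof}
Choose a finite set $B\supseteq F$ such that $f(x)$ only depends on
$x\cap B$. Put $W=F+B-B$ and $U=\{x\in\XX: x\cap W=F\}$. This clopen set
contains $F$, so $c=\mu(U)>0$. When $x\in U+t$, we call $F+t$ an
\emph{isolated copy} in $x$. Two isolated copies that meet must contain
one another, since $F+F-F\subseteq W$, and hence coincide. If $B$ meets
the isolated copy $F+t$, we have $B\subseteq W+t$ and thus
$x\cap B=(F+t)\cap B$. In particular, $B$ meets at most one isolated
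copy.

Let $\theta'(x)$ be the union of the isolated copies in $x$, and let
$\theta''(x)$ be obtained from $x$ by replacing each isolated copy $F+t$
by $G+t$. By (S1), these are continuous maps $\XX\to\XX$, and they
commute with translations. The above observations give
\begin{align*}
  f\bigl(\theta'(x)\bigr)\,&=\,\sum_{t\in\vG}1_{U+t}(x)\,f(F+t),\\
  f\bigl(\theta''(x)\bigr)\,&=\,f(x)+\sum_{t\in\vG}1_{U+t}(x)\,
  \bigl(f(G+t)-f(F+t)\bigr).
\end{align*}
The images of $\mu$ under $\theta'$ and $\theta''$ are the required
measures.
\end{proof}

Let $\cI(\XX)$ be the kernel of the Dirac measure $\delta_{\varnothing}$
on $\cD(\XX)$, so that $\cD(\XX)=\ZZ\, 1\oplus\cI(\XX)$.

\begin{coro}\label{coro:basis}
Each\/ $\lambda_F$ defines a positive homomorphism\/ $\cI(\XX)\to\ZZ$.
For\/ $F\in\vS(\XX)$, these homomorphisms are linearly independent and
separate the elements of\/ $\cI(\XX)$.
\end{coro}

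\begin{proof}
The first claim follows from the formula for $\mu'$ in
Lemma~\ref{lem:surgery}, with $\mu=\nu$. By inclusion-exclusion, the
$e_G$ with $G\in\vS(\XX)$ generate $\cI(\XX)$. The remaining claims
follow because $\lambda_F(e_G)$ vanishes unless $G\preceq F$, while
$\lambda_F(e_F)=1$.
\end{proof}

The same argument shows that the $e_G$ form a basis of $\cI(\XX)$. As a
group, $\cD(\XX)$ is thus the usual group of coinvariants, and is free
Abelian of countably infinite rank. All information lies in the order.

We call a locally constant $f\colon\XX\to\RR$ with $f(\varnothing)=0$
\emph{monotone} if $\lambda_G(f)\leqslant\lambda_F(f)$ whenever
$G\subseteq F\in\XX_{\fin}$. The case $G=\varnothing$ then gives
$\lambda_F(f)\geqslant0$.

\begin{lemma}\label{lem:monotone}
Let\/ $f$ be locally constant with\/ $f(\varnothing)=0$, and let\/
$a\in\RR$. Assume that\/ $\mu(f)\leqslant a\,\mu(1)$ holds for all\/
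$\mu\in\cM(\XX)$, with equality for some measure of full support. Then,
$f$ is monotone.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:surgery} to a measure $\mu$ of full support that
gives equality. Then, we have $\mu''(f)\leqslant a\,\mu(1)=\mu(f)$, and
hence $\lambda_G(f)\leqslant\lambda_F(f)$.
\end{proof}

Next, we describe the relevant objects in terms of the order alone.

\begin{lemma}\label{lem:intrinsic}
The following properties hold.
\begin{enumerate}\itemsep=2pt
\item The positive homomorphisms\/ $\cD(\XX)\to\ZZ$ are the non-negative
  integer multiples of\/ $\delta_{\varnothing}$.
\item The positive homomorphisms\/ $\cI(\XX)\to\ZZ$ form the free
  commutative monoid on the\/ $\lambda_F$ with\/ $F\in\vS(\XX)$.
\item A measure\/ $\mu\in\cM(\XX)$ has full support if and only if\/
  $\mu(f)>0$ for every non-zero\/ $f\in\cI(\XX)$ with\/ $f\geqslant0$.
\end{enumerate}
\end{lemma}

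\begin{proof}
If a measure is integer-valued on clopen sets, each point of its support
is an atom of positive integer mass. For $\mu\in\cM(\XX)$, the support
is then finite and invariant, so is contained in $\{\varnothing\}$ by
(S2). This proves (1).

A positive homomorphism $\lambda\colon\cI(\XX)\to\ZZ$ defines an
invariant Radon measure on the locally compact space
$\XX\setminus\{\varnothing\}$, with integer values on compact open sets.
As before, it is a sum of atoms with integer masses, and these masses
are constant along orbits. By (S2), the orbit of $x$ has precisely
$\card(x)$ points in the set $\{y\in\XX:0\in y\}$, which has the finite
measure $\lambda(e_{\{0\}})$. So, only finitely many orbits carry mass,
and they belong to finite sets. This makes $\lambda$ a finite sum of
homomorphisms $\lambda_F$, and (2) follows from
Corollary~\ref{coro:basis}.

Let $\mu$ have full support, and let $f\in\cI(\XX)$ satisfy
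$f\geqslant0$ and $\mu(f)=0$. By Lemma~\ref{lem:monotone} with $a=0$,
the function $-f$ is monotone, so $\lambda_F(f)\leqslant0$ for all $F$.
Corollary~\ref{coro:basis} now gives $f=0$. Conversely, since
$\varnothing$ is a limit of singletons, every non-empty open set contains
a non-empty clopen set $U$ with $\varnothing\notin U$. Then, $1_U$ is a
positive element of $\cI(\XX)$, which is non-zero because $\nu(U)>0$.
The condition in (3) thus implies $\mu(U)>0$.
\end{proof}

This brings us to the central step.

\begin{prop}\label{prop:poset}
Let\/ $\Phi\colon\cD(\XX)\to\cD(\YY)$ be an order isomorphism. Then,
$\Phi(1)=1$ and\/ $\Phi(\cI(\XX))=\cI(\YY)$. Moreover, there is an
isomorphism\/ $\beta\colon\vS(\XX)\to\vS(\YY)$ of partially ordered sets
such that\/ $\lambda_{\beta(F)}\circ\Phi=\lambda_F$ on\/ $\cI(\XX)$ for
all\/ $F\in\vS(\XX)$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:intrinsic}(1) gives
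$\delta_{\varnothing}\circ\Phi=\delta_{\varnothing}$. So, $\Phi$ maps
$\cI(\XX)$ onto $\cI(\YY)$, and $\Phi(1)=1+g$ with $g\in\cI(\YY)$. An
isomorphism of free commutative monoids matches their generators, so
part (2) provides a bijection $\beta$ with
$\lambda_{\beta(F)}\circ\Phi=\lambda_F$. If $\nu$ is the measure from
(S4) for $\XX$, part (3) shows that $\nu\circ\Phi^{-1}\in\cM(\YY)$ has
full support.

Fix $E\in\vS(\XX)$, and set $a=\nu(e_E)>0$. For any $\mu\in\cM(\YY)$, we
may apply (S4) to the measure $\mu\circ\Phi$, which gives
\[
   \mu\bigl(\Phi(e_E)\bigr)\,\leqslant\,a\,\mu\bigl(\Phi(1)\bigr)
   \,=\,a\,\mu(1)+a\,\mu(g),
\]
with equality for $\mu=\nu\circ\Phi^{-1}$. By Lemma~\ref{lem:monotone},
the function $\Phi(e_E)-a\,g$ is monotone. In particular,
\[
   \lambda_F(e_E)-a\,\lambda_{\beta(F)}(g)\,\geqslant\,0
   \quad\text{for all } F\in\vS(\XX).
\]
Given $F$, we can choose a two-point shape $E\not\preceq F$, and obtain
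$\lambda_{\beta(F)}(g)\leqslant0$. Since $\Phi^{-1}(1)=1-\Phi^{-1}(g)$,
the same reasoning for $\Phi^{-1}$ gives
$-\lambda_{\beta(F)}(g)=\lambda_F\bigl(-\Phi^{-1}(g)\bigr)\leqslant0$.
Hence, $g=0$ by Corollary~\ref{coro:basis}.

Consequently, $\Phi(e_E)$ is monotone for every $E$. If
$\beta(E)\preceq\beta(F)$, we get
\[
  \lambda_F(e_E)\,=\,\lambda_{\beta(F)}\bigl(\Phi(e_E)\bigr)\,\geqslant\,
  \lambda_{\beta(E)}\bigl(\Phi(e_E)\bigr)\,=\,\lambda_E(e_E)\,=\,1,
\]
so $E\preceq F$. The converse follows by symmetry.
\end{proof}

\section{Intermezzo: Shapes, triangles, and lattices}\label{sec:inter}

We now need a reconstruction result. It is related to the recovery of a
set of reals from its three-point subsets \cite{RS}, except that the
ambient group has to be recovered too.

\begin{prop}\label{prop:reconstruct}
Let\/ $\XX$ and\/ $\YY$ be subshifts over\/ $\vG$ and\/ $\vG'$ that
satisfy\/ \textnormal{(S1)} and\/ \textnormal{(S3)}, and let\/
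$\beta\colon\vS(\XX)\to\vS(\YY)$ be an isomorphism of partially ordered
sets. Then, there is a unique group isomorphism\/
$A\colon\vG\to\vG'$ with\/ $\beta(F)=A(F)$ for all shapes\/ $F$.
\end{prop}

\begin{proof}
The longest chain that ends in $F$ has $\card(F)$ members, so $\beta$
preserves cardinalities. Two-point shapes correspond to the classes
$[s]=\{\pm s\}$ with $s\neq0$. Thus, $\beta$ induces a bijection
$\alpha$ between the classes of $\vG$ and those of $\vG'$, where we set
$\alpha[0]=[0]$.

A three-point shape, or \emph{triangle}, has three sides $[s]$, $[t]$
and $[s+t]$, where $s$, $t$ and $s+t$ are non-zero. All such triples
occur, by (S3). The sides are distinct unless the triangle is an
arithmetic progression, in which case they have the form $[s],[s],[2s]$.
So, $\alpha$ is an isomorphism of the graphs on the non-zero classes
whose edges join $[s]$ and $[2s]$. The components of these graphs are
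one-sided paths $[s],[2s],[4s],\ldots$ with $s$ not divisible by $2$,
and a graph isomorphism must preserve their direction. Hence, $\alpha$
commutes with doubling. It therefore maps the sides of any triangle,
with multiplicities, to the sides of its image.

If $\alpha[s]=[a]$ and $\alpha[t]=[b]$, it follows that $\alpha[s+t]$
equals $[a+b]$ or $[a-b]$, which is also true if $s$, $t$ or $s+t$
vanishes. The same holds for $\alpha[s-t]$. As $[s+t]\neq[s-t]$ for
non-zero $s$ and $t$, we always have
\begin{equation}\label{eq:pm}
   \bigl\{\alpha[s+t],\,\alpha[s-t]\bigr\}\,=\,
   \bigl\{[a+b],\,[a-b]\bigr\}.
\end{equation}
Embed $\vG'$ as a subgroup into $\RR$, and set $q(s)=a^2$ when
$\alpha[s]=[a]$. By \eqref{eq:pm}, the even function $q$ satisfies
$q(s+t)+q(s-t)=2q(s)+2q(t)$. We now use the polarisation argument of
Jordan and von Neumann. The function
\[
   Q(s,t)\,=\,\tfrac14\bigl(q(s+t)-q(s-t)\bigr)\,\in\,\{\pm ab\}
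\]
is odd in $s$ and satisfies $Q(s+s',t)+Q(s-s',t)=2Q(s,t)$. Adding the
identity with $s$ and $s'$ interchanged shows that $Q$ is additive in
$s$. Fix $t\neq0$ and $b$ with $\alpha[t]=[b]$. Then, $A(s)=Q(s,t)/b$
is additive and satisfies $[A(s)]=\alpha[s]$, so it is an isomorphism
from $\vG$ onto $\vG'$.

Use $A$ to identify $\vG$ with $\vG'\subset\RR$. Now, $\beta$ preserves
the set of differences of each shape, and hence its diameter. For
$0<u<m$, it maps $\{0,u,m\}$ to $\{0,\pi_m(u),m\}$, where
$\pi_m(u)\in\{u,m-u\}$. If $F$ has minimum $0$ and maximum $m>0$, the
triangles of diameter $m$ in $F$ are the sets $\{0,u,m\}$ with $u\in F$
and $0<u<m$. Consequently,
\begin{equation}\label{eq:shape}
   \beta(F)\,=\,\{0,m\}\cup\{\pi_m(u): u\in F,\ 0<u<m\}.
\end{equation}

It remains to see that $\beta$ fixes all triangles or reflects all of
them. Let $0<u<v$, and take $m\in N\vG$ with $m>3v$. By (S3) and
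\eqref{eq:shape}, the image of $\{0,u,v,m\}$ is
$\{0,\pi_m(u),\pi_m(v),m\}$. This set lies in $[0,v]\cup[m-v,m]$ and
contains a translate of $\beta(\{0,u,v\})$, which has diameter $v$. So,
three of its points lie in one of the two intervals. Therefore, either
$\pi_m$ fixes both $u$ and $v$, and $\beta$ fixes $\{0,u,v\}$, or
$\pi_m$ reflects both, and $\beta$ reflects $\{0,u,v\}$.

Given another triangle $\{0,u',v'\}$ with $0<u'<v'$, choose
$m\in N\vG$ with $m>3\max(v,v')$. The previous step also applies to $u$
and $u'$ if they differ, so $\pi_m$ fixes both or reflects both. The two
triangles are thus both fixed or both reflected. Comparing with one
asymmetric triangle gives our claim, and \eqref{eq:shape} shows that
$\beta$ is induced by $A$ or by $-A$.

Finally, an automorphism of $\vG$ that fixes all shapes maps each $s$ to
$\pm s$. It must be $\pm\mathrm{id}$, because no group is the union of
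two proper subgroups. Since $-\mathrm{id}$ moves the shape $\{0,s,3s\}$
for $s\neq0$, uniqueness follows.
\end{proof}

\section{Order isomorphisms for $k$-free integers}\label{sec:iso}

A group isomorphism $A\colon\vG\to\vG'$ acts on subsets. If $A(\XX)=\YY$,
it \emph{induces} the order isomorphism $f\mapsto f\circ A^{-1}$ from
$\cD(\XX)$ to $\cD(\YY)$. The last two sections show that there are no
others.

\begin{theorem}\label{thm:general}
Let\/ $\XX$ and\/ $\YY$ be subshifts over\/ $\vG$ and\/ $\vG'$ that
satisfy\/ \textnormal{(S1)--(S4)}. Then, every order isomorphism\/
$\Phi\colon\cD(\XX)\to\cD(\YY)$ is induced by a unique group
isomorphism\/ $A\colon\vG\to\vG'$ with\/ $A(\XX)=\YY$.
\end{theorem}

\begin{proof}
Let $\beta$ and $A$ be given by Propositions~\ref{prop:poset} and
\ref{prop:reconstruct}. Then, $A(\XX_{\fin})=\YY_{\fin}$, and taking
closures gives $A(\XX)=\YY$. For $f\in\cI(\XX)$ and every shape $F$, we
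have
\[
  \lambda_{A(F)}(f\circ A^{-1})\,=\,\lambda_F(f)\,=\,
  \lambda_{A(F)}\bigl(\Phi(f)\bigr).
\]
Corollary~\ref{coro:basis} and $\Phi(1)=1$ imply that $A$ induces
$\Phi$. Any isomorphism that induces $\Phi$ must induce $\beta$, so $A$
is unique.
\end{proof}

The arithmetic input is a consequence of \cite[Thms.~1.3 and 1.4]{GK}.
For the reader's convenience, we give a short proof, which follows
\cite{GK} in its use of completely split primes.

\begin{lemma}\label{lem:arith}
A group isomorphism\/ $A\colon\cO_K\to\cO_L$ maps\/ $\XX_{K,k}$ onto\/
$\XX_{L,\ell}$ if and only if\/ $k=\ell$ and\/
$A=M_{\varepsilon}\circ\sigma$, with a field isomorphism\/
$\sigma\colon K\to L$ and a unit\/ $\varepsilon\in\cO_L^{\times}$.
\end{lemma}

\begin{proof}
Such maps clearly preserve admissibility. For the converse, let $d$ be
the common degree, and let $p>d$ split completely in $K$ and $L$. Take a
prime ideal $\fq\mid p$ of $L$, and set $\vL=A^{-1}(\fq^{\ell})$, which
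has index $p^{\ell}$ in $\cO_K$. We claim that $\vL\subseteq\fp^k$ for
one of the $d$ prime ideals $\fp\mid p$ of $K$.

Otherwise, each $\vL\cap\fp^k$ has index at least $p$ in $\vL$. As
$p>d$, every coset of $\vL$ then contains an element outside all these
$\fp^k$. By the CRT, we can alter this element modulo $p^{k+\ell}$ so
that it becomes congruent to $1$ modulo $\fr^k$ for the finitely many
prime ideals $\fr\nmid p$ with $\No(\fr)^k\leqslant p^{\ell}$. This
produces an admissible set of $p^{\ell}$ elements whose image meets all
classes modulo $\fq^{\ell}$, which is a contradiction.

The claim and its counterpart for $A^{-1}$ give
$\fq^{\ell}\subseteq A(\fp^k)\subseteq(\fq')^{\ell}$ for a prime ideal
$\fq'$. Hence, $\fq'=\fq$ and $A(\fp^k)=\fq^{\ell}$. Comparing indices
gives $k=\ell$, and $\fp=\fp^k+p\,\cO_K$ gives $A(\fp)=\fq$. Both residue
fields are $\FF_p$, so the induced additive map between them is
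multiplication by $\varepsilon=A(1)$. For $z,z'\in\cO_K$, we thus have
\[
    \varepsilon\,A(zz')\,\equiv\,A(z)\,A(z')\mod\fq .
\]
This holds for infinitely many $\fq$, and is therefore an equality. So,
$\sigma=\varepsilon^{-1}A$ is a ring homomorphism, and it extends to a
field isomorphism. Finally, $\varepsilon$ is a unit because
$\varepsilon\,\cO_L=A(\cO_K)=\cO_L$.
\end{proof}

Together, Proposition~\ref{prop:S}, Theorem~\ref{thm:general} and
Lemma~\ref{lem:arith} give our main result.

\begin{theorem}\label{thm:main}
Let\/ $K$ and\/ $L$ be number fields, let\/ $k,\ell\geqslant2$, and let\/
$\Phi\colon\cD(\XX_{K,k})\to\cD(\XX_{L,\ell})$ be an order isomorphism.
Then, $k=\ell$, and\/ $\Phi$ is induced by\/ $M_{\varepsilon}\circ\sigma$
for a unique field isomorphism\/ $\sigma\colon K\to L$ and a unique
unit\/ $\varepsilon\in\cO_L^{\times}$. In particular, the automorphism
group of the ordered group\/ $\cD(\XX_{K,k})$ is
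\[
   \cE_K\,=\,\cO_K^{\times}\rtimes\Aut_{\QQ}(K). \pushQED{\qed}\qedhere
\]
\end{theorem}

\section{Orbit equivalences and further invariants}\label{sec:groups}

In this section, we write $\XX=\XX_{K,k}$ and $\YY=\XX_{L,\ell}$. Let
$\cN$ be the group of homeomorphisms of $\XX$ that map the orbit of each
finite set onto itself, and let $\cN_{\mathrm{oe}}$ be its subgroup of
orbit equivalences.

\begin{theorem}\label{thm:homeo}
Let\/ $h\colon\XX\to\YY$ be an orbit equivalence or, more generally, a
homeomorphism that maps\/ $\cM(\XX)$ onto\/ $\cM(\YY)$. Then, $k=\ell$,
and there is a unique decomposition
\[
    h\,=\,M_{\varepsilon}\circ\sigma\circ h_0
\]
with a field isomorphism\/ $\sigma\colon K\to L$, a unit\/
$\varepsilon\in\cO_L^{\times}$ and\/ $h_0\in\cN$. Further, $\cN$ consists
precisely of the homeomorphisms that fix every invariant measure. Thus,
the homeomorphisms of\/ $\XX$ that preserve\/ $\cM(\XX)$ form the
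group\/ $\cN\rtimes\cE_K$, and the orbit equivalences form\/
$\cN_{\mathrm{oe}}\rtimes\cE_K$.
\end{theorem}

\begin{proof}
Let $h$ be an orbit equivalence, and let $T$ be a translation of $\YY$.
The bijection $h^{-1}Th$ acts as a translation on each piece of a
countable Borel partition of $\XX$, so it preserves every invariant
measure. Hence, $h$ maps $\cM(\XX)$ into $\cM(\YY)$, and onto by
symmetry.

Whenever $h$ has this property, $f\mapsto f\circ h^{-1}$ is an order
isomorphism. Theorem~\ref{thm:main} gives $k=\ell$ and a unique
decomposition in which $h_0$ acts trivially on $\cD(\XX)$, that is,
fixes every invariant measure. By Corollary~\ref{coro:basis}, a
homeomorphism acts trivially on $\cD(\XX)$ if and only if it fixes
$\varnothing$ and every $\lambda_F$. Now, $\lambda_F$ is the counting
measure on the orbit of $F$, viewed as a Radon measure on
$\XX\setminus\{\varnothing\}$. So, this condition characterises $\cN$.
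The semi-direct products follow because $\cE_K$ acts on $\XX$ by orbit
equivalences.
\end{proof}

An orbit equivalence $h$ is said to be \emph{continuous} if
$h(x+t)=h(x)+c(t,x)$ with locally constant functions $c(t,\cdot)$, and
likewise for $h^{-1}$. Examples are the elements of the
\emph{topological full group} $[[\XX]]\subseteq\cN_{\mathrm{oe}}$, which
are the homeomorphisms $x\mapsto x+b(x)$ with locally constant $b$. The
next result is in the spirit of \cite{BoTo} for $d=1$, and of the cocycle
rigidity in \cite{Schmidt} for $d\geqslant2$. Testing a map on distant
finite clusters is a device also found in \cite{Mentzen,BBHLN}.

\begin{prop}\label{prop:coe}
The continuous orbit equivalences of\/ $\XX$ form the group\/
$[[\XX]]\rtimes\cE_K$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:homeo}, it suffices to show that a continuous orbit
equivalence $h\in\cN$ lies in $[[\XX]]$. For non-empty $F\in\XX_{\fin}$,
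write $h(F)=F+b(F)$. With $1\in\cO_K$, the function $g=c(1,\cdot)-1$
only depends on $x\cap B$ for some finite $B$, and it satisfies
$g(F)=b(F+1)-b(F)$.

Let $F$ and $G$ be non-empty finite sets of different shapes, with
$F\cup G\in\XX$. Let $n\to\infty$ through the multiples of
$(\card(F)+\card(G))!$. Then, $E_n=F\cup(G+n)$ is admissible. Indeed, it
agrees with $F\cup G$ modulo each $\fp^k$ of norm at most
$\card(F)+\card(G)$, and is too small to meet all classes modulo any
other $\fp^k$. The translate $h(E_n)$ of $E_n$ converges to $F+b(F)$.
Since the two parts of $E_n$ have different shapes, this forces
$b(E_n)=b(F)$ for large $n$. Likewise, $b(E_n-n)=b(G)$.

For large $n$, no translate of $B$ meets both parts of $E_n$, so
\[
   g(E_n-j)\,=\,g(F-j)+g(G+n-j)-g(\varnothing).
\]
Summing over $1\leqslant j\leqslant n$ gives
$b(G+n)-b(F-n)=n\,g(\varnothing)$. The left-hand side is
$2n\,g(\varnothing)+O(1)$, whence $g(\varnothing)=0$. Therefore, for
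every non-empty $E\in\XX_{\fin}$, the sequence $b(E\pm j)$ is eventually
constant as $j\to\infty$, with value $b_{\pm}(E)$ say, and we have shown
that $b_{+}(G)=b_{-}(F)$.

For a chain $G_1\subsetneq G_2\subsetneq G_3$ of non-empty elements of
$\XX_{\fin}$, all six values $b_{\pm}(G_i)$ thus agree. Such chains link
any two singletons, and every larger set contains a singleton. So, $b_+$
and $b_-$ are equal to one constant $b_0$. With $b(\varnothing)=b_0$, we
get
\[
   b(F)\,=\,b_0-\sum_{j\geqslant0}g(F+j)\,=\,b_0+\sum_{j\geqslant1}g(F-j)
\]
for all $F\in\XX_{\fin}$. The first sum only depends on
$F\cap(B-\NN_0)$, and the second only on $F\cap(B+\NN)$. Applying one
after the other gives $b(F)=b(F\cap C)$ with the finite set
$C=(B-\NN_0)\cap(B+\NN)$. By density, $h(x)=x+b(x\cap C)$ holds for all
$x\in\XX$.
\end{proof}

\begin{remark}
This contains the normaliser statement of Fact~\ref{fact:GK}, and hence
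\cite[Thm.~6.2]{BBN}. Any element of the normaliser is a continuous
orbit equivalence. If $x\mapsto x+b(x)$ lies in $[[\XX]]$ and normalises
the translations, $b(x+t)-b(x)$ is a bounded additive function of $t$
for each $x\neq\varnothing$, and thus zero. As the orbit of every finite
set accumulates at $\varnothing$, the function $b$ is constant. \exend
\end{remark}

In view of Proposition~\ref{prop:coe}, one might hope that every element
of $\cN_{\mathrm{oe}}$ maps \emph{each} orbit to itself. This is false,
so the restriction to finite sets in the definition of $\cN$ is
necessary. The example transplants the digit flip of the dyadic odometer
into $\XX$.

\begin{prop}\label{prop:exotic}
For all\/ $K$ and\/ $k$, there are\/ $h\in\cN_{\mathrm{oe}}$ and\/
$y\in\XX$ such that\/ $h(y)$ is not a translate of\/ $y$.
\end{prop}

\begin{proof}
Fix a norm on $K\otimes\RR$ with $\|1\|=1$, and let $B(r)$ be the
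closed, centred ball of radius $r$ in $\cO_K$. Choose positive integers
$t_n$ with $(2^n)!\mid t_n$ and $t_{n+1}\geqslant100\,t_n$. Set
$P_0=\{0\}$ and $P_n=P_{n-1}\cup(P_{n-1}+t_n)$, so that
$P_{n-1}\subset B(t_n/50)$. By induction, the $P_n$ are admissible, and
so is their union $y$.

Let $U_n=\{x\in\XX: x\cap B(10\,t_n)=P_n\}$. The clopen sets $U_n-u$ and
$U_n-u-t_n$, with $u\in B(t_n/3)$, are pairwise disjoint, because $P_n$
contains no other translate of itself. Let $b_n$ be $-t_n$ on the sets
of the first kind, $t_n$ on those of the second, and $0$ elsewhere. Then,
$\gamma_n(x)=x+b_n(x)$ is an involution in $[[\XX]]$. Every element of
$U_n-u$ or $U_n-u-t_n$ agrees with $P_{n-1}-u$ on $B(t_n/2)$, and we
obtain the following properties.
\begin{itemize}\itemsep=2pt
\item[(a)] The value $b_n(x)$ only depends on $x\cap B(12\,t_n)$. If it
  is non-zero, $x$ meets $B(t_n/3)$.
\item[(b)] The sets $x$ and $\gamma_n(x)$ agree on $B(t_n/2)$.
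\item[(c)] If $b_n(x)\neq0$ and $x$ meets $B(t_n/10)$, then
  $b_n(x+t)=b_n(x)$ for all $t\in B(t_n/10)$.
\end{itemize}
For (c), note that the assumption forces $\|u\|\leqslant t_n/10+t_n/50$.

Let $m<n$. From (a) and (b), we get $b_m\circ\gamma_n=b_m$. From (a) and
(c), we get $b_n(\gamma_m(x))=b_n(x)$ whenever $b_n(x)\neq0$, and then
for all $x$ because $\gamma_m$ is an involution. So, the $\gamma_n$
commute, and $\gamma_n\cdots\gamma_1$ is the involution
$x\mapsto x+\sum_{m\leqslant n}b_m(x)$. By (b), these maps converge
uniformly to a continuous involution $h$. It fixes every invariant
measure, so lies in $\cN$.

Given $x\neq\varnothing$ and $t$, property (c), applied to $x$ and to
$x+t$, shows that $b_n(x+t)=b_n(x)$ for all large $n$. Hence, $h(x+t)$
is a translate of $h(x)$. Being an involution, $h$ thus maps orbits onto
orbits. Finally, $y\in U_n$ for all $n$, so
$h(y)=\lim_{n}\,(y-t_1-\cdots-t_n)=-y$. This is not a translate of the
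infinite set $y\subset\NN_0$.
\end{proof}

Next, we turn to the crossed product $\cA=C(\XX)\rtimes\vG$ with
$\vG=\cO_K$. By a trace, we mean a bounded positive one, and $\tau_*$ is
the homomorphism that a trace $\tau$ induces on $K_0$. The $K$-theory
computation in the following proof is a special case of the method of
Cuntz, Echterhoff and Li \cite{CEL}.

\begin{lemma}\label{lem:K}
The group\/ $K_0(\cA)/\bigcap_{\tau}\ker(\tau_*)$, ordered by the traces
of\/ $\cA$, is order isomorphic with\/ $\cD(\XX)$.
\end{lemma}

\begin{proof}
Let $\cK$ be the compact operators on $\ell^2(\XX_{\fin})$, and $p_F$
the rank-one projection that belongs to $F$. Sending the indicator
function of $\{F\}$ to $p_F\otimes e_F$ defines a $\vG$-equivariant
$*$-homomorphism $c_0(\XX_{\fin})\to\cK\otimes C(\XX)$. The $e_F$ with
$F\in\XX_{\fin}$ generate $C(\XX,\ZZ)$, and evaluation at finite sets
shows that they are independent. As both $K_1$-groups vanish, our map is
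an isomorphism in $K$-theory. Applying the Pimsner--Voiculescu sequence
\cite{PV} and the five lemma $d$ times, we see that the same holds for
the induced map between the crossed products. These are
\[
  c_0(\XX_{\fin})\rtimes\vG\,\simeq\,C^*(\vG)\oplus
  \bigoplus_{F\in\vS(\XX)}\cK\bigl(\ell^2(\vG)\bigr)\quad\text{and}\quad
  \bigl(\cK\otimes C(\XX)\bigr)\rtimes\vG\,\simeq\,\cK\otimes\cA,
\]
where the summand $C^*(\vG)$ belongs to $F=\varnothing$ and is mapped
into $p_{\varnothing}\otimes\cA$ by the inclusion. So, $K_0(\cA)$ is the
direct sum of $K_0(C^*(\vG))$ and the free Abelian group on the classes
of the $e_F$ with $F\in\vS(\XX)$.

Define a surjection $\rho\colon K_0(\cA)\to\cD(\XX)$ by the rank, times
$1$, on $K_0(C^*(\vG))=K^0(\TT^d)$, and by sending the class of $e_F$ to
$e_F$. A trace $\tau$ restricts to a measure $\mu\in\cM(\XX)$, and
$\tau_*=\mu\circ\rho$ because $\TT^d$ is connected. Every
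$\mu\in\cM(\XX)$ arises in this way, via the conditional expectation
onto $C(\XX)$. The claim follows.
\end{proof}

The \emph{suspension} of $\XX$ is
$\vO_{\XX}=(\XX\times\RR^d)/\vG$, where $\RR^d=\vG\otimes\RR$. It is the
space of the corresponding tilings by cubes of two colours. We can now
collect our results in the following classification.

\begin{theorem}\label{thm:class}
For number fields\/ $K,L$ and integers\/ $k,\ell\geqslant2$, the
following statements are equivalent.
\begin{enumerate}\itemsep=2pt
\item One has\/ $K\simeq L$ and\/ $k=\ell$.
\item The shifts\/ $\XX_{K,k}$ and\/ $\XX_{L,\ell}$ are topologically
  orbit equivalent.
\item Their suspensions are homeomorphic.
\item The\/ $C^*$-algebras\/ $C(\XX_{K,k})\rtimes\cO_K$ and\/
  $C(\XX_{L,\ell})\rtimes\cO_L$ are Morita equivalent.
\item The ordered groups\/ $\cD(\XX_{K,k})$ and\/ $\cD(\XX_{L,\ell})$
  are isomorphic.
\end{enumerate}
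\end{theorem}

\begin{proof}
Statement (1) implies all others. Both (2) and (5) imply (1), by
Theorems~\ref{thm:homeo} and \ref{thm:main}. If two unital
$C^*$-algebras are Morita equivalent, one is a full corner in a matrix
algebra over the other. This identifies their $K_0$-groups and their
cones of traces, compatibly with the pairing. So, (4) implies (5) by
Lemma~\ref{lem:K}.

Finally, let $H\colon\vO_{\XX}\to\vO_{\YY}$ be a homeomorphism, and let
$\pi\colon\vO_{\YY}\to\TT^{d'}$ be the natural projection, with
$d'=[L:\QQ]$. The map $(t,\omega)\mapsto\pi H(\omega+t)-\pi H(\omega)$
has a unique continuous lift $c(t,\omega)\in\RR^{d'}$ with
$c(0,\omega)=0$. Since the fibres of $\pi$ are totally disconnected, we
get $H(\omega+t)=H(\omega)+c(t,\omega)$. By uniqueness of lifts,
$(t,\omega)\mapsto(c(t,\omega),H(\omega))$ is a homomorphism between the
transformation groupoids of the two suspensions, and the same
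construction for $H^{-1}$ provides its inverse. These groupoids are
equivalent to their restrictions to the transversals $\XX$ and $\YY$,
which are the transformation groupoids of the shifts. Equivalent second
countable, locally compact Hausdorff groupoids with Haar systems have
Morita equivalent $C^*$-algebras \cite{MRW}. So, (3) implies (4).
\end{proof}

We end with a few remarks on the scope of the method. The proof of
Proposition~\ref{prop:S} applies without change when the exponent
$k\geqslant2$ is allowed to depend on the prime ideal. It also applies
to the $\cB$-admissible shift over $\ZZ$, for any infinite set $\cB$ of
pairwise coprime integers $b\geqslant4$ with $\sum_{b\in\cB}1/b<\infty$.
By Theorem~\ref{thm:general}, two shifts of the latter kind are orbit
equivalent only if they are equal.

Two questions are left open. Our arguments use invertibility, so they
give no counterpart of the theorem on factor maps from \cite{GK} for
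maps that merely respect orbits. Further, $\cN$ contains the closure of
$[[\XX]]$ in the homeomorphism group of $\XX$, and we do not know
whether the two groups coincide.

\end{document}
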